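\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\wb}{\overline{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\begin{frontmatter}

\title{Moments, tails and growth rate of the mean in the finite Bouchaud-M\'ezard network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean wealth of a fully connected Bouchaud-M\'ezard network of $M$ nodes has been argued to be lognormal when the Pareto index $\alpha$ exceeds 2. For every $\alpha>1$ we find the large-$M$ growth rates of all its real moments, with time sent to infinity first. They undergo a transition at order $\alpha$. We also find both tails of the distribution, neither of which is lognormal. Finally, we obtain the typical growth rate for weak exchange, at any relative size of the exchange strength and $M$.
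\end{abstract}

\end{frontmatter}

\section{Introduction}

The Bouchaud-M\'ezard (BM) model \cite{BM} derives an inverse gamma (IGa) distribution of wealth from random returns and exchange in an infinite network. Much less is known about a finite one. Medo \cite{Medo} solved the second-moment equations, showed that there is no steady state, and left the strong-noise case open. The growth rate is known for two nodes \cite{Bouchaud,ERSS} and for fast exchange \cite{ERSS}. Bernard, Bouchaud and Le Doussal \cite{BBL} predicted, from an analogy with the random energy model, a localization crossover at exchange of order $1/\ln M$. A related polymer on the complete graph, with independent stable edge weights, was solved in \cite{CMR}.

We consider $M\ge2$ nodes obeying the It\^o equations
\begin{equation}
\dd w_i=\sqrt2\,\sigma w_i\,\dd B_i+J(\wb-w_i)\,\dd t,\qquad
\wb=\frac1M\sum_iw_i,\qquad w_i(0)=1,
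\end{equation}
with independent Wiener processes $B_i$ and $J>0$. We rescale time so that $\sigma=1$. The Pareto index is then $\alpha=1+J$.

Liu and Serota \cite{LS} assumed that the ratios $w_i/\wb$ follow the IGa law. For $\alpha>2$ they deduced that $\wb(t)$ is lognormal (LN), with
\begin{equation}\label{LN}
\E\,\wb(t)^q=e^{q(q-1)\sigma_M^2t},\qquad \sigma_M^2=\frac1M\,\frac{\alpha-1}{\alpha-2}.
\end{equation}
We need neither the assumption nor the restriction on $\alpha$. Define the moment growth rates and the almost sure growth rate at fixed $M$,
\[
\Lambda_M(q)=\lim_{t\to\infty}\frac1t\ln\E\,\wb(t)^q,\qquad
\gamma_M=\lim_{t\to\infty}\frac1t\ln\wb(t).
\]
For $q<\alpha$ put
\begin{equation}
\bigl(\eps_M,\ \kappa(q)\bigr)=
\begin{cases}
\Bigl(M^{-1},\ \dfrac{\alpha-1}{\alpha-2}\Bigr),&\alpha>2,\\[2mm]
\bigl(M^{-1}\ln M,\ 1\bigr),&\alpha=2,\\[1mm]
\Bigl(M^{1-\alpha},\ \dfrac{J^{2\alpha-1}\,\Gamma(2-\alpha)\,\Gamma(\alpha-q)}{\Gamma(\alpha)^2\,\Gamma(2-q)}\Bigr),&1<\alpha<2.
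\end{cases}
\end{equation}

\begin{theorem}[Moments]\label{T1}
Fix $\alpha>1$ and a real $q$, and let $M\to\infty$.

(a) If $q<\alpha$, then uniformly in $t\ge0$
\begin{equation}\label{sub}
\ln\E\,\wb(t)^q=q(q-1)\kappa(q)\,\eps_Mt+o(1+\eps_Mt).
\end{equation}
In particular $\Lambda_M(q)/\eps_M\to q(q-1)\kappa(q)$. Also $\gamma_M\sim-\kappa(0)\eps_M$.

(b) At $q=\alpha$,
\begin{equation}\label{crit}
\Lambda_M(\alpha)\sim\frac{\alpha J^\alpha}{\Gamma(\alpha)}\,M^{-(\alpha-1)/2}+\frac{2\alpha J}{M}.
\end{equation}

(c) If $q\ge\alpha$, then $\Lambda_M(q)\to q(q-\alpha)$.
\end{theorem}

Since (\ref{sub}) holds for $q$ near zero, it gives convergence in distribution at times $t=\tau/\eps_M$. For $\alpha>2$ this proves the LN law of \cite{LS}, whose moment growth rates are asymptotically correct precisely when $q<\alpha$. For $\alpha<2$ the limit is not LN, and the time scale is $M^{\alpha-1}$, rather than the scale $M$ tentatively suggested in \cite{Medo}.

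\begin{theorem}[Tails]\label{T2}
Fix $\alpha>1$ and $v>0$. For $\theta>0$ let $\mathcal E(\theta)$ be the lowest eigenvalue on $L^2(\mathbb R)$ of
\begin{equation}
\mathcal H=-\frac{\dd^2}{\dd y^2}+\frac14\bigl(e^{-y}-\alpha+v\bigr)^2-\frac12e^{-y}+\theta e^y.
\end{equation}
With the inner limits read as either $\liminf$ or $\limsup$,
\begin{align}
\lim_{M\to\infty}\lim_{t\to\infty}-\frac1t\ln\Prob\bigl(\wb(t)\ge e^{vt}\bigr)
&=\begin{cases}\alpha v,&v\le\alpha,\\(v+\alpha)^2/4,&v\ge\alpha,\end{cases}\label{up}\\
\lim_{M\to\infty}\lim_{t\to\infty}-\frac1{Mt}\ln\Prob\bigl(\wb(t)\le e^{-vt}\bigr)
&=I(v):=\sup_{\theta>0}\Bigl[\mathcal E(\theta)-\frac\theta J\Bigr]\in(0,\infty).\label{low}
\end{align}
\end{theorem}

The LN law would make both rates proportional to $Mv^2$. In fact a single node can produce a boom, whereas a slump requires a finite fraction of the nodes. Unequal speeds of the two tails are familiar for lattice polymers \cite{BenAri}. Here both rate functions are identified.

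\begin{theorem}[Weak exchange]\label{T3}
Let $M\to\infty$ and $J\to0$ at any relative speed. Put $L=\ln(M/J)$ and $c=JL$. Let $c^*$ be the other root of $c^*e^{-c^*}=ce^{-c}$, with $c^*=1$ when $c=1$. Then
\begin{equation}\label{weak}
\gamma_M\sim-c^*/L.
\end{equation}
\end{theorem}

The quantity $-\gamma_M$ is also the stationary mean of $\sum_iw_i^2/(\sum_iw_i)^2$, which measures condensation. Eq.~(\ref{weak}) establishes the crossover predicted in \cite{BBL} and gives its scaling function. For $J=M^{-b}$, $b>0$, it gives $-\gamma_M\to b/(1+b)$, so wealth condenses even in a fully connected network.

The proofs occupy Sec.~\ref{derivation}. Sec.~\ref{checks} compares the results with cases that can be computed directly, and two technical facts are proved in the appendices.

\section{Analytical derivation}\label{derivation}

Write $W=\sum_iw_i$ and $p_i=w_i/W$. The vector of shares $p$ lies in the open simplex, and $\E_p$ refers to the network started from $w(0)=p$. The generator is $\gen=\sum_i[w_i^2\partial_i^2+J(\wb-w_i)\partial_i]$, and
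\begin{gather}
\dd\ln W=\sqrt2\sum_ip_i\,\dd B_i-\sum_ip_i^2\,\dd t,\label{logW}\\
w_i(t)=G_i(0,t)w_i(0)+J\int_0^tG_i(s,t)\wb(s)\,\dd s,\qquad
G_i(s,t)=e^{\sqrt2[B_i(t)-B_i(s)]-\alpha(t-s)}.\label{duh}
\end{gather}
Since $\sum p_i^2\le1$, Eq.~(\ref{logW}) gives
\begin{equation}\label{mom}
\sup_{M,p}\E_p\sup_{s\le T}W(s)^q<\infty\qquad\text{for all real $q$ and finite $T$}.
\end{equation}

Given $q$, let $\mu_t$ be the law of $p(t)$ weighted by $W(t)^q$ and normalized. \ref{fixedM} provides an initial law $\nu_q$ for which $\mu_t=\nu_q$ and $\E W(t)^q=e^{\Lambda_M(q)t}$ at all times. Let $f$ be $C^2$ and homogeneous of degree $q$, with $f$ and $\gen f$ bounded on the simplex. It\^o's formula and (\ref{mom}) give $\frac{\dd}{\dd t}\E f(w(t))=\E\,\gen f(w(t))$, and hence
\begin{equation}\label{eig}
\Lambda_M(q)\,\nu_q(f)=\nu_q(\gen f).
\end{equation}
One such function is $F_r=\sum_iw_i^r$ with $r>1$, for which
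\begin{equation}\label{LF}
\gen F_r=r(r-\alpha)F_r+rJ\,\wb\sum_iw_i^{r-1}.
\end{equation}

\subsection{Inverse gamma test functions}

The main device is to weight the nodes by auxiliary IGa variables. This is suggested by the well-known self-duality of linear systems under time reversal.

Let $\xi_1,\dots,\xi_M$ be independent of each other and of the network, with the $\mathrm{IGa}(a,\beta)$ density $\beta^ax^{-a-1}e^{-\beta/x}/\Gamma(a)$. Angle brackets denote the average over $\xi$. Integration by parts gives
\begin{equation}\label{parts}
\langle\xi^2g'(\xi)\rangle=\langle[(a-1)\xi-\beta]\,g(\xi)\rangle,
\end{equation}
provided both sides converge, $g$ has at most a power singularity at $0$, and $g(x)=o(x^{a-1})$ at infinity.

Put $y_i=w_i\xi_i$, $S=\sum_iy_i$ and $f(w)=\langle\Phi(y)\rangle$. We will take $\Phi=S^q$ with $q<a$, or $\Phi=\ln S$, or $\Phi=S^\alpha-\sum_iy_i^\alpha$ with $a=\alpha$. Subscripts on $\Phi$ denote derivatives. In each case $\Phi_i=o(\xi_i^{a-1})$, and $\Phi$, $y_i\Phi_i$, $y_iy_j\Phi_{ij}$ have integrable bounds, locally uniformly in $w$ (for the third choice see (\ref{Dpos}) and (\ref{Dneg})). Applying (\ref{parts}) to $g=w_i\Phi_i$ eliminates the second derivatives:
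\begin{equation}\label{master}
\gen f=(a-\alpha)\sum_iw_i\partial_if+\sum_i\bigl\langle(J\wb\xi_i-\beta w_i)\Phi_i\bigr\rangle.
\end{equation}
Unless stated otherwise, $a=\alpha$ and $\beta=J$. A second use of (\ref{parts}) then gives
\begin{equation}\label{master2}
\gen f=\wb\sum_iw_i\langle\xi_i^2\Phi_{ii}\rangle+J\sum_i(\wb-w_i)\langle\Phi_i\rangle.
\end{equation}
For $r<\alpha$ write $m_r=\langle\xi^r\rangle=J^r\Gamma(\alpha-r)/\Gamma(\alpha)$, so that $m_1=1$. Put $A=Jm_{\alpha-1}=J^\alpha/\Gamma(\alpha)$.

As $M\to\infty$, call $p$ \emph{delocalized} if $\max_ip_i\to0$. Call it \emph{typical} if the empirical law of the numbers $Mp_i$ tends to $\mathrm{IGa}(\alpha,J)$. For random $p$ these limits are in probability. The empirical laws and their limit all have mean 1, so a typical sequence is uniformly integrable, and therefore delocalized.

\begin{lemma}\label{L1}
Let $q<\alpha$ and $f_q=\langle S^q\rangle$. On the simplex, $f_q$ lies between $1$ and $m_q$, and $|\gen f_q|\le C\eps_M$ with $C$ independent of $M$ and $p$. For delocalized $p$, $f_q\to1$. For typical $p$, $\gen f_q/\eps_M\to q(q-1)\kappa(q)$.
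\end{lemma}

\begin{proof}
The bounds on $f_q$ are Jensen's inequality. They hold for all $q<\alpha$, so $S^q$ is uniformly integrable. For delocalized $p$ the weak law of large numbers gives $S\to1$, and hence $f_q\to1$.

The last sum in (\ref{master2}) vanishes, leaving
\begin{equation}\label{Lfq}
\gen f_q=\frac{q(q-1)}M\sum_ip_i\langle\xi_i^2S^{q-2}\rangle.
\end{equation}
Write $S=(1-p_i)S_i+p_i\xi_i$, where $S_i$ is a convex combination of the other $\xi_j$. The ratio $S/(1-p_i+p_i\xi_i)$ lies between $1$ and $S_i$. With $\omega(x)=\langle\xi^2(1-x+x\xi)^{q-2}\rangle$, independence therefore gives
\[
\langle\min(1,S_i^{q-2})\rangle\le\frac{\langle\xi_i^2S^{q-2}\rangle}{\omega(p_i)}\le\langle\max(1,S_i^{q-2})\rangle.
\]
The middle ratio is thus bounded, and for delocalized $p$ it tends to $1$ uniformly in $i$.

The function $\omega$ is continuous on $(0,1]$. As $x\to0$, we have $\omega(x)\to m_2$ if $\alpha>2$ and $\omega(x)\sim\ln(1/x)$ if $\alpha=2$. If $\alpha<2$, the substitution $z=x\xi$ gives
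\[
\omega(x)\sim Ax^{\alpha-2}\int_0^\infty z^{1-\alpha}(1+z)^{q-2}\dd z
=Ax^{\alpha-2}\,\frac{\Gamma(2-\alpha)\Gamma(\alpha-q)}{\Gamma(2-q)}.
\]
So $\omega\le C\chi$, where $\chi(x)$ is $1$, $\ln(e/x)$ or $x^{\alpha-2}$ in the three cases. Concavity of $x\chi(x)$ gives $\sum_ip_i\chi(p_i)\le\chi(1/M)\sim M\eps_M$, which bounds (\ref{Lfq}). For typical $p$, uniform integrability gives $\sum_ip_i\ln(e/p_i)\sim\ln M$ when $\alpha=2$, and $\sum_ip_i^{\alpha-1}\sim m_{\alpha-1}M^{2-\alpha}$ when $\alpha<2$. Substitution in (\ref{Lfq}) yields $\kappa(q)$.
\end{proof}

Lemma \ref{L1} and Gronwall's inequality show that, for every $q<\alpha$,
\begin{equation}\label{gron}
C^{-1}e^{-C\eps_Mt}\le\E_pW(t)^q\le Ce^{C\eps_Mt}.
\end{equation}

\subsection{Quasi-stationary distribution}

The case $q=0$ of the next lemma proves the IGa assumption of \cite{LS}, with no upper limit on time.

\begin{lemma}\label{L2}
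Let $t_M\to\infty$ and let the initial laws be arbitrary. If $q<\alpha$, then $p$ is typical under $\mu_{t_M}$. The same holds for any $q$ if $p$ is delocalized under $\mu_{t_M-T}$ for every fixed $T$.
\end{lemma}

\begin{proof}
By the Markov property, $\mu_t$ is obtained by starting from $\mu_{t-T}$, running for time $T$ and weighting by $W(T)^q$.

First let $q<\alpha$, and fix $1<r<\min(2,\alpha)$. The last term of (\ref{LF}) is at most $rJM^{1-r}W^r$. So $\E_pF_r(w(T))\le e^{-r(\alpha-r)T}+o(1)$, uniformly in $p$. Let $M\to\infty$ and then $T\to\infty$. By (\ref{gron}), $1/W(T)$ stays tight and the normalized weights stay uniformly integrable. Hence $\max_ip_i\le F_r^{1/r}/W$ tends to zero in probability under $\mu_{t_M}$. The same applies to $t_M-T$, so only the last assertion remains.

Start from a delocalized law. Lemma \ref{L1} gives $\E W(s)^{1/2}\ge\E f_{1/2}(w(s))\to1$, while $\E W(s)=1$. Thus $\E|W(s)-1|\to0$ for fixed $s$. By (\ref{mom}), the weight $W(T)^q$ tends to $1$ in $L^1$ and can be dropped.

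Dufresne's identity \cite{Dufresne} states that $\int_0^\infty e^{\sqrt2B(s)-\alpha s}\dd s$ is $\mathrm{IGa}(\alpha,1)$. Extending $B_i$ to negative times, we obtain independent $\mathrm{IGa}(\alpha,J)$ variables $\xi_i'=J\int_{-\infty}^TG_i(s,T)\,\dd s$. The factor $G_i(s,T)$ has mean $e^{-J(T-s)}$ and is independent of $W(s)$, so (\ref{duh}) gives
\[
\E\frac1M\sum_i|Mw_i(T)-\xi_i'|\le2e^{-JT}+J\int_0^T\E|W(s)-1|\,\dd s.
\]
Let $M\to\infty$ and then $T\to\infty$.
\end{proof}

\subsection{Moments of the mean}

\paragraph{Proof of Theorem \ref{T1}(a)}
We have
\[
\frac{\dd}{\dd t}\ln\E f_q(w(t))=\frac{\mu_t(\gen f_q)}{\mu_t(f_q)},\qquad
\E f_q(w(t))=\mu_t(f_q)\,\E W(t)^q.
\]
The derivative is always $O(\eps_M)$. By the two lemmas, uniformly for $t\ge\eps_M^{-1/2}$, it equals $[q(q-1)\kappa(q)+o(1)]\eps_M$ and $\mu_t(f_q)\to1$. Since also $\mu_0(f_q)\to1$, integration proves (\ref{sub}) for these $t$. It extends to smaller $t$ because $\wb$ is a martingale, so that $\E\wb(t)^q$ is monotone in $t$. Finally, Jensen's inequality gives $q\gamma_M\le\Lambda_M(q)$. Divide by $\eps_M$, let $M\to\infty$, and let $q\to0$ from both sides.

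\paragraph{Proof of Theorem \ref{T1}(c)}
Since $W(t)\ge G_1(0,t)$, we have $\Lambda_M(q)\ge q(q-\alpha)$. For the converse, use (\ref{master}) with $\Phi=S^q$, $a>q$ and $\beta=a-1>J$. On the simplex $f\ge1$, and with $\overline\xi=M^{-1}\sum_i\xi_i$,
\[
\gen f=q(a-\alpha)f+q\langle(J\overline\xi-\beta)S^{q-1}\rangle
\le q(a-\alpha)f+qJ\langle(\overline\xi-1)S^{q-1}\rangle.
\]
The last term is $J/\beta$ times $\gen f_q$ for the network of index $a$. It tends to zero uniformly, by Lemma \ref{L1}. Eq.~(\ref{eig}) gives $\limsup\Lambda_M(q)\le q(a-\alpha)$, and we let $a\downarrow q$.

\paragraph{Proof of Theorem \ref{T1}(b)}
Now $\langle S^\alpha\rangle$ diverges, and we use $H=\langle S^\alpha-\sum_iy_i^\alpha\rangle$ instead. On the simplex put $D_i(r)=S^r-y_i^r$ and $Z=\sum_ip_i^{\alpha-1}$. Then $H=\sum_ip_i\langle\xi_iD_i(\alpha-1)\rangle$, and (\ref{master2}) gives
\[
\gen H=\alpha A\Bigl(F_\alpha-\frac ZM\Bigr)+\frac{\alpha J}MR,\qquad
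R=\sum_ip_i\langle\xi_i^2D_i(\alpha-2)\rangle.
\]
Since $S-y_i\le S_i$ and $y_i\le\xi_i$,
\begin{align}
0\le D_i(r)&\le C\bigl(S_i^r+S_i\,\xi_i^{(r-1)_+}\bigr)&&(r>0),\label{Dpos}\\
|D_i(\alpha-2)|&\le y_i^{\alpha-2}\min(1,S_i/y_i)\le y_i^{\alpha-2}(S_i/y_i)^{J/4}&&(\alpha\le2).\label{Dneg}
\end{align}
The first bound supplies uniform integrability. So $H$ is bounded and tends to $1$ for delocalized $p$. Likewise, if $\alpha>2$, then $R$ and $Z$ are bounded and tend to $m_2$ and $0$. If $\alpha\le2$, the second bound and concavity give $|R|/M\le CM^{-3J/4}$, and $Z/M\le M^{-J}$.

Write $\lambda=\Lambda_M(\alpha)$, $\nu=\nu_\alpha$, $x=\nu(F_\alpha)>0$ and $z=\nu(Z)$. Applying (\ref{eig}) to $F_\alpha$ and $H$, we get
\begin{equation}\label{two}
\lambda x=\frac{\alpha Jz}M,\qquad
\lambda\,\nu(H)=\alpha A\Bigl(x-\frac zM\Bigr)+\frac{\alpha J}M\nu(R).
\end{equation}
Part (c) gives $\lambda\to0$, so the second equation gives $x\to0$. Thus $p$ is delocalized under $\nu$, and typical by Lemma \ref{L2}. In particular $\nu(H)\to1$.

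If $\alpha\le2$, bounded convergence gives $z\sim m_{\alpha-1}M^{1-J}$. Eqs.~(\ref{two}) become $\lambda x\sim\alpha AM^{-J}$ and $(1+o(1))\lambda=\alpha Ax+o(M^{-J/2})$. Hence $\lambda\sim\alpha AM^{-J/2}$.

If $\alpha>2$, we need a third function, $K=\sum_iw_i^{\alpha-1}(W-w_i)$. On the simplex $K=Z-F_\alpha$ and
\[
\gen K=-JK+J\Bigl(F_\alpha-\frac ZM\Bigr)+\frac{J^2}MY,\qquad Y=\sum_ip_i^{\alpha-2}(1-p_i).
\]
Eq.~(\ref{eig}) then gives $z\sim2x+J\nu(Y)/M$, and (\ref{two}) becomes
\begin{equation}\label{three}
\lambda x\sim\frac{2\alpha J}Mx+\frac{\alpha J^2}{M^2}\nu(Y),\qquad
\lambda\sim\alpha Ax+\frac{\alpha Jm_2}M.
\end{equation}
For $\alpha\le3$, typicality gives $\nu(Y)\sim m_{\alpha-2}M^{3-\alpha}$, so the term containing $Y$ is asymptotic to $\alpha AM^{-J}$. For $\alpha>3$, $\nu(Y)\to0$. There are three cases.
\begin{itemize}
\item If $2<\alpha<3$, then (\ref{three}) forces $M\lambda\to\infty$, and again $\lambda\sim\alpha AM^{-J/2}$.
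\item If $\alpha=3$, then $\alpha A=2\alpha J=\alpha Jm_2=12$. Hence $Mx(Mx+1)\sim Mx+1$, so $Mx\to1$ and $M\lambda\to24$.
\item If $\alpha>3$, the first relation gives $\liminf M\lambda\ge2\alpha J$. Since $m_2<2$, the second gives $\liminf Mx>0$. The first then gives $M\lambda\to2\alpha J$.
\end{itemize}
All cases agree with (\ref{crit}).

\subsection{Tails of the mean}

\paragraph{Upper tail}
Markov's inequality with $q=\max(\alpha,(v+\alpha)/2)$ and Theorem \ref{T1}(c) bound the probability in (\ref{up}) from above. For the converse, fix $\eta>0$ and put $s=t\min(1,v/\alpha)$. Require $\ln G_1(0,s)\ge(v+2\eta)t$, an event of probability
\[
\exp\bigl\{-[(v+2\eta)t+\alpha s]^2/(4s)+o(t)\bigr\}.
\]
For large $M$, Eq.~(\ref{gron}) with $q=-1$ shows that $W(t)\ge e^{-\eta t}W(s)$ with conditional probability tending to $1$. Since $W(s)\ge G_1(0,s)$, letting $\eta\to0$ proves (\ref{up}).

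\paragraph{Single-node process}
For the lower tail put $a=\alpha-v$, $g_i(s,t)=e^{v(t-s)}G_i(s,t)$ and
\[
X_i(t)=g_i(0,t)X_i(0)+\int_0^tg_i(s,t)\,\dd s,\qquad
\dd X_i=\sqrt2X_i\,\dd B_i+[1-(a-1)X_i]\,\dd t.
\]
The generator of $\ln X_i$ is $\partial_y^2+(e^{-y}-a)\partial_y$. It is symmetric for the weight $\pi(y)=\exp(-ay-e^{-y})$. Subtracting $\theta e^y$ and conjugating by $\sqrt\pi$ turns it into $-\mathcal H$.

The potential in $\mathcal H$ tends to $+\infty$ at both ends. By standard results \cite{RS}, the spectrum is discrete, and the normalized ground state $\phi$ is simple, positive and decays faster than any exponential. Moreover $\mathcal E$ is concave, with $\mathcal E'=\int e^y\phi^2\dd y$.

Trial functions supported far to the left show that $\mathcal E(\theta)/\theta\to0$ as $\theta\to\infty$. So the supremum in (\ref{low}) is finite. Either it is attained where $J\mathcal E'=1$, or $J\mathcal E'\le1$ everywhere and it is approached as $\theta\to0$. In both cases, given $\eta>0$, we can choose $\theta$ with
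\begin{equation}\label{choice}
J\mathcal E'(\theta)\le1,\qquad\mathcal E(\theta)-\theta\mathcal E'(\theta)\le I(v)+\eta.
\end{equation}

\paragraph{Lower tail, bound from below}
Take the $\ln X_i(0)$ independent with density $\phi^2$. Define a new probability $\mathbb Q$ by the ground-state transform
\[
\frac{\dd\mathbb Q}{\dd\Prob}\Big|_{[0,t]}=\prod_i\frac{(\phi/\sqrt\pi)(\ln X_i(t))}{(\phi/\sqrt\pi)(\ln X_i(0))}
\exp\Bigl(\mathcal Et-\theta\int_0^tX_i\,\dd s\Bigr).
\]
Under $\mathbb Q$ the $\ln X_i$ are independent, stationary and mixing, with density $\phi^2$. Hence $t^{-1}\ln(\dd\mathbb Q/\dd\Prob)\to M(\mathcal E-\theta\mathcal E')$ in $\mathbb Q$-probability.

The noise cancels in the ratio $\rho_i=e^{vt}w_i/X_i$, which obeys $\dot\rho_i=(Je^{vt}\wb-\rho_i)/X_i$. With $\rho=\max_i\rho_i$ and $\overline X=M^{-1}\sum_iX_i$, we have $e^{vt}\wb\le\rho\overline X$. So for almost every $t$,
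\[
\frac{\dd}{\dd t}\ln\rho\le(J\overline X-1)_+\max_iX_i^{-1}.
\]
In $L^2(\mathbb Q)$ the first factor is $O(M^{-1/2})$, by (\ref{choice}). The second is $O(M^{1/4})$, since $X_i^{-4}$ is integrable. By the ergodic theorem, $\wb(t)\le e^{-(v-\delta_M)t}$ with $\mathbb Q$-probability tending to $1$, where $\delta_M=CM^{-1/4}$. The $\Prob$-probability of this event is therefore at least $e^{-Mt[I(v)+\eta+o(1)]}$.

Adding a drift $-\delta_M$ to every $\sqrt2B_i$ multiplies $\wb(t)$ by $e^{-\delta_Mt}$. The Cameron-Martin formula and H\"older's inequality thus give, for $0<r<1$,
\[
\Prob\bigl(\wb(t)\le e^{-(v-\delta_M)t}\bigr)\le\Prob\bigl(\wb(t)\le e^{-vt}\bigr)^r\,e^{C_r\delta_M^2Mt}.
\]
Letting $t\to\infty$, $M\to\infty$, $r\to1$ and $\eta\to0$ shows that the rate in (\ref{low}) is at most $I(v)$.

\paragraph{Lower tail, bound from above}
We must show that no history of the mean is more likely than a steady decline. We use Pr\'ekopa's theorem \cite{Prekopa}, which states that marginals of log-concave functions are log-concave.

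Put $h(s)=\ln\wb(s)+vs$. Then $h(0)=0$, and the event of interest is $h(t)\le0$. By (\ref{duh}), at every time $r$,
\begin{equation}\label{constraint}
\sum_i\int_0^rg_i(s,r)\,e^{h(s)-h(r)}\dd s\le M/J.
\end{equation}
Fix $\theta,\ell,\eta>0$ and an integer $n\ge2$. Cut $[0,t]$ into $N=\lfloor t/\delta\rfloor$ cells of length $\delta=\ell/n$, numbered from $0$, and discard the remainder. Let $z_{ik}$ be the average of $\sqrt2B_i(s)-as$ over cell $k$. Let $h_k$ be the average of $h$ over that cell, rounded down to a multiple of $\eta$. For $z,u\in\mathbb R^n$ define
\[
V(z,u)=\delta^2\sum_{k<l}e^{z_l-z_k+u_k-u_l},\qquad
\Psi(u)=\ln\E\exp\bigl[-\theta V\bigl((z_{1k})_{k<n},u\bigr)\bigr].
\]
Since $V$ is jointly convex and the $z_{1k}$ are Gaussian, $\Psi$ is concave. It is continuous, depends only on the increments $u_{k+1}-u_k$, and increases with each of them.

Let a superscript $(j)$ denote restriction to the window of cells $j,\dots,j+n-1$, where $0\le j<N'=N-n+1$. Integrate (\ref{constraint}) over a window and apply Jensen's inequality on each pair of cells. This gives
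\begin{equation}\label{window}
\sum_iV(z_i^{(j)},h^{(j)})\le e^\eta M\ell/J.
\end{equation}

Next we discard two negligible events. By (\ref{logW}), $h$ has bounded drift and quadratic variation rate at most $2$. Its oscillation over a time interval of fixed length therefore has Gaussian tails, conditionally on the past. Below, $C$ and $c_1>0$ do not depend on $M$ or $t$.
\begin{itemize}
\item The oscillation on $[0,\ell]$ or $[t-\ell,t]$ exceeds $t^{2/3}$ with probability at most $Ce^{-c_1t^{4/3}}$.
\item The sum of the $N$ cell oscillations exceeds $MN$ with probability at most $C^Ne^{-c_1M^2N}$.
\end{itemize}
Outside these events, $(h_k)$ takes at most $(CM)^N$ values.

Fix one such value that is compatible with $h(t)\le0$, and let $P$ be its probability. Windows whose indices agree modulo $n$ involve independent increments of the $B_i$. Apply the exponential Markov inequality to (\ref{window}) in each residue class. Averaging the $n$ resulting bounds on $\ln P$ and using concavity, we find
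\[
\ln P\le\frac Mn\sum_j\Bigl[\frac{e^\eta\theta\ell}J+\Psi(h^{(j)})\Bigr]
\le\frac{MN'}n\Bigl[\frac{e^\eta\theta\ell}J+\Psi(\bar u)\Bigr],\qquad
\bar u=\frac1{N'}\sum_jh^{(j)}.
\]
The increments of $\bar u$ telescope: $\bar u_{k+1}-\bar u_k=(h_{N'+k}-h_k)/N'\le Ct^{-1/3}$. Hence $\Psi(\bar u)\le\Psi(0)+o(1)$.

Sum over the values of $(h_k)$, and let $t\to\infty$ and then $M\to\infty$. The rate in (\ref{low}) is at least $-\Psi(0)/\ell-e^\eta\theta/J$. As $\eta\to0$ and $n\to\infty$, this bound tends to
\begin{equation}\label{finite}
-\frac1\ell\ln U(\ell,0)-\frac\theta J,\qquad
U(\ell,x)=\E\bigl[e^{-\theta\int_0^\ell X_1\dd s}\bigm|X_1(0)=x\bigr].
\end{equation}
\ref{single} shows that $U(\ell,0)\le Ce^{-\mathcal E(\theta)\ell}$. Letting $\ell\to\infty$ and optimizing over $\theta$ proves the equality in (\ref{low}).

Finally, (\ref{finite}) vanishes at $\theta=0$, with slope $\ell^{-1}\int_0^\ell\int_0^re^{-(J-v)s}\dd s\,\dd r-1/J$. This slope is positive for large $\ell$. So $I(v)>0$, and Theorem \ref{T2} is proved.

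\subsection{Weak exchange}

Use (\ref{master}) with $\Phi=\ln S$, $\beta=1$ and $0<a\le2$. The difference $f-\ln W$ is a bounded function of $p$, so stationarity gives $\gamma_M=\nu_0(\gen f)$. That is,
\begin{equation}\label{exact}
\gamma_M=a-\alpha+\E\,\frac{J\overline\xi-1}S,
\end{equation}
where $\E$ now averages over $\xi$ and an independent $p\sim\nu_0$. We will choose $a$ to control the last term. Jensen's inequality and (\ref{stat}) below give
\begin{equation}\label{inv}
\E S^{-1}\le a,\qquad\E S^{-2}\le a(a+1),\qquad\E p_i^{-1}\le\alpha M/J.
\end{equation}
By passing to subsequences, we may assume that $c$ has a limit in $[0,\infty]$.

\paragraph{Bounded $c$}
Let $m(y)=\langle\min(\xi,y)\rangle$. We claim that, for fixed $\delta'>0$,
\begin{align}
Jm(y)\le1&\ \Longrightarrow\ \gamma_M\le a-\alpha+\alpha e^L/y,\label{i}\\
Jm(y)\ge1+\delta'&\ \Longrightarrow\ \gamma_M\ge a-\alpha-C(y/e^L)^{1/2}.\label{ii}
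\end{align}
For (\ref{i}), note that $\min(\xi_i,y)$ increases and $1/S$ decreases with $\xi_i$. Hence $\E[\min(\xi_i,y)/S]\le m(y)\E S^{-1}$. The remaining part satisfies
\[
\E[(\xi_i-y)_+/S]\le\Prob(\xi>y)\,\E p_i^{-1}\le m(y)\,\alpha e^L/y.
\]
For (\ref{ii}), Chebyshev's inequality for the truncated variables gives $\Prob(J\overline\xi<1)\le Cy/(Mm(y))\le Cy/e^L$. Now apply the Cauchy-Schwarz inequality and (\ref{inv}) in (\ref{exact}).

Put $u=c^*-c$. The definition of $c^*$ is equivalent to $c\int_0^1e^{us}\dd s=1$. Fix $0<\eta<1$ and a small $\delta>0$, and take
\[
a_\pm=\alpha-(1\mp\eta)c^*/L,\qquad y_\pm=e^{(1\pm\delta)L}.
\]
Since $e^{-1/x}\le\Gamma(1+a)x^a\,\Prob(\xi>x)\le1$, these choices give, whenever $a_\pm>0$,
\begin{equation}\label{Jm}
Jm(y_\pm)=\frac{1+o(1)}{\Gamma(1+a_\pm)}\;c\int_0^{1\pm\delta}e^{(u\mp\eta c^*)s}\dd s+o(1).
\end{equation}

If $c$ has a positive limit, then $a_\pm\to1$. For small enough $\delta$, the limit of (\ref{Jm}) is below $1$ for the upper sign and above $1$ for the lower sign.

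If $c\to0$, then $u\sim c^*\sim\ln(1/c)\le L$, so eventually $a_+>0$. The product of $c$ and the integral is $\exp\{u[(1\pm\delta)(1\mp\eta)-1+o(1)]\}$. For small $\delta$ it tends to $0$ for the upper sign and to $\infty$ for the lower sign. If $a_-\le0$, the conclusion of (\ref{ii}) holds anyway, because $\gamma_M\ge-1$.

So (\ref{i}) applies to $a_+$ and (\ref{ii}) to $a_-$. The error terms are $O(e^{-\delta L/2})=o(c^*/L)$, because $c^*$ is bounded below. Letting $\eta\to0$ proves (\ref{weak}).

\paragraph{Diverging $c$}
Here $M^{-J}\to0$ and $c^*/L\sim JM^{-J}$. Fix a positive $r\ne1$ and take $a=1+j$, where $j=J(1-rM^{-J})$. Then $M^{-j}\sim M^{-J}$. By (\ref{parts}),
\[
\zeta(s):=1-j\,\frac{\langle\xi e^{-s\xi}\rangle}{\langle e^{-s\xi}\rangle}
=\frac{s\langle\xi^2e^{-s\xi}\rangle}{\langle e^{-s\xi}\rangle}
=\frac{s^j}{\Gamma(a)\langle e^{-s\xi}\rangle}\int_0^\infty z^{-j}e^{-z-s/z}\dd z.
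\]
The first form shows that $\zeta$ is increasing and at most $1$. The last shows that $\zeta(s)\sim s^j$ uniformly for $s\le j$. Since $j^j\to1$, we get $\zeta(s)\sim\min(1,s)^j$ uniformly for $s>0$.

Insert $1/S=\int_0^\infty e^{-sS}\dd s$ in (\ref{exact}) to obtain
\begin{equation}\label{sign}
\gamma_M=-rJM^{-J}+\frac Jj\,\E S^{-1}\,\bigl[rM^{-J}-\widehat\E\,\zeta(sp_i)\bigr].
\end{equation}
Here $\widehat\E$ averages over a uniform index $i$, and over $(p,\xi,s)$ with the weight $e^{-sS}\dd s/\E S^{-1}$. From $\E S^{-1}\ge1/\E S=j$ and (\ref{inv}),
\[
\widehat\E(sp_i)\le C/(JM),\qquad\widehat\E(sp_i)^{-1/2}\le CM^{1/2}J^{-3/2}.
\]
Jensen's inequality places $\widehat\E\min(1,sp_i)^j$ between $[1+\widehat\E(sp_i)^{-1/2}]^{-2j}$ and $[\widehat\E(sp_i)]^j$. Since $J^j\to1$, it is asymptotic to $M^{-J}$. The bracket in (\ref{sign}) therefore eventually has the sign of $r-1$. Letting $r\to1$ from both sides gives $\gamma_M\sim-JM^{-J}$. This completes the proof of Theorem \ref{T3}.

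\section{Exact checks}\label{checks}

For $q=2$, the generator preserves the span of $W^2$ and $F_2$, as in \cite{Medo}. This gives
\[
\Lambda_M(2)=2-\alpha+\sqrt{(\alpha-2)^2+4J/M}.
\]
For $\alpha>2$, $\alpha=2$ and $\alpha<2$ this behaves as $2\sigma_M^2$, $2M^{-1/2}$ and $2(2-\alpha)$, in agreement with the three parts of Theorem \ref{T1}.

At $q=\alpha=3$ the two terms of (\ref{crit}) are equal, and their sum is $24/M$. Directly,
\[
\gen W^3=6WF_2,\qquad\gen F_3=\frac6MWF_2,\qquad\gen(WF_2)=4F_3-2WF_2+\frac4MW^3.
\]
Hence $\Lambda_M(3)=\sqrt{1+48/M}-1\sim24/M$. The LN law (\ref{LN}) gives half this value.

The lower tail can be bracketed by elementary means. The inequalities between the arithmetic, geometric and harmonic means give $\ln\wb(t)\ge M^{-1}\sum_i\ln w_i(t)\ge\sqrt2M^{-1}\sum_iB_i(t)-t$. So $I(v)\ge(v-1)_+^2/4$. The trial function $\phi^2\propto\exp(-\alpha y-e^{-y})$ gives $I(v)\le v^2/4$. Thus $I(v)\sim v^2/4$ for large $v$, whereas the LN law would give $(\alpha-2)v^2/[4(\alpha-1)]$.

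\section{Conclusion}

For $\alpha>2$, the LN law describes the mean of a large BM network on the time scale $M$, and it gives the growth rates of the moments of order below $\alpha$. It fails for all other moments, in the far tails, and for $\alpha<2$. Theorems \ref{T1} and \ref{T2} give the laws that replace it. Theorem \ref{T3} follows the growth rate from the IGa regime into the condensed one.

Our results are leading-order asymptotics for the fully connected network. The identity (\ref{master}) extends to regular networks, with $\wb$ replaced by the average over the neighbours of node $i$. The remaining estimates use full connectivity, and we have not extended them.

\appendix
\section{Network of fixed size}\label{fixedM}

Fix $M$ and $q$. The map $\mu_0\mapsto\mu_t$ is weakly continuous on the compact convex set of laws on the closed simplex. By the Schauder-Tychonoff theorem it has fixed points for each $t=2^{-k}$. The sets of fixed points are compact and decrease with $k$, so they share an element $\nu_q$. By continuity, $\nu_q$ is fixed for all $t$. By (\ref{duh}) it is carried by the open simplex. The Markov property makes $\E_{\nu_q}W(t)^q$ multiplicative in $t$, so it equals $e^{\lambda t}$ for some $\lambda$.

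Solutions depend linearly and monotonically on their initial data. Starting from any $p$, we therefore have
\[
\min_iw_i(1)\,\widetilde W(t)\le W(t+1)\le W(1)\,\widetilde W(t),
\]
where $\widetilde W$ is the total wealth of a network started at time $1$ from $w_i=1$. It is independent of both prefactors. By (\ref{duh}) and (\ref{mom}), the prefactors have moments of every real order, bounded uniformly in $p$. Hence $\Lambda_M(q)$ exists and equals $\lambda$.

The limit $\gamma_M$ exists almost surely and in mean by the Furstenberg-Kesten theorem \cite{FK}, since $M\wb(t)$ is a norm of the solution matrix. The same comparison gives $\E_{\nu_0}\ln W(t)=\gamma_Mt$ and shows that $\ln p_i$ is integrable under $\nu_0$. Averaging (\ref{logW}) and $\dd\ln w_i=\sqrt2\,\dd B_i+[J/(Mp_i)-\alpha]\dd t$ then yields
\begin{equation}\label{stat}
\gamma_M=-\nu_0\Bigl(\sum_ip_i^2\Bigr)=\frac JM\nu_0(p_i^{-1})-\alpha.
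\end{equation}
The first equality is the growth-rate formula of \cite{ERSS}. It shows that $-1\le\gamma_M\le0$.

\section{Single node}\label{single}

We prove that $U(\ell,0)\le Ce^{-\mathcal E\ell}$. Since $X_1(s)\ge X_1(0)g_1(0,s)$, the function $U(1,x)$ decays faster than any power of $x$. So $U(1,e^y)$ belongs to $L^2(\pi)$. By the spectral theorem, the $L^2(\pi)$ norm of $U(\ell,e^y)$ is at most $Ce^{-\mathcal E\ell}$ for $\ell\ge1$. As $U$ decreases in $x$, it follows that $U(\ell,x)\le C_xe^{-\mathcal E\ell}$ for each $x>0$ and all $\ell\ge0$.

Choose $x$ so small that the drift of $X_1$ is at least $1/2$ on $[0,x]$ and $2x\mathcal E<1$. From any point of $[0,x]$, the hitting time $\tau$ of $x$ has mean at most $2x$. The Markov property gives $\E\tau^k\le k!\,(2x)^k$ (Khas'minskii's argument), so $\E e^{\mathcal E\tau}<\infty$. Therefore
\[
U(\ell,0)\le\E\,U\bigl((\ell-\tau)_+,x\bigr)\le C_x\,e^{-\mathcal E\ell}\,\E e^{\mathcal E\tau}.
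\]

\end{document}
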